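\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Free Shepp Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ejsmont, Hasebe and H\k{e}\'cka-J\k{e}draszczyk characterized the unitary coefficient matrices for which self-normalized squared quadratic forms in free semicircular elements are free and Marchenko-Pastur distributed. We deduce their theorem directly from the free Wick formula. The freeness, the marginal laws and the converse all come from one integration by parts identity. The proof needs no free cumulants, Kreweras complements or free compression theorems.
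\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Several classical theorems assert that certain functions of independent random variables are again independent, and some of them remain true when independence is replaced by freeness. For the Kac-Bernstein theorem on sums and differences of Gaussian variables this was shown by Nica \cite{Nica96}. For Lukacs' theorem on sums and ratios of gamma variables it was shown by Szpojankowski \cite{Sz15}; multivariate versions appear in \cite{ADNS,EHH}.

A further example goes back to Shepp \cite{Shepp}: the map
\[
(X,Y)\longmapsto\left(\frac{2XY}{\sqrt{X^2+Y^2}},\ \frac{X^2-Y^2}{\sqrt{X^2+Y^2}}\right)
\]
preserves the standard Gaussian measure on the plane. Ejsmont, Hasebe and H\k{e}\'cka-J\k{e}draszczyk recently found a free counterpart for the squares of these two coordinates. They obtained it from the following theorem, of which we give a simpler proof. On $\Mat_n(\C)$ we use the normalized trace $\tr_n=\frac1n\Tr_n$ and the inner product $\ip AB:=\tr_n(A^*B)$.

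\begin{theorem}[{\cite[Theorem 1.3]{EHH}}]\label{thm:main}
Fix $n\ge2$ and free standard semicircular elements $S_1,\dots,S_n$ of a tracial $W^*$-probability space $(\A,\varphi)$, and write
\[
Q(A):=\sum_{i,j=1}^n a_{ij}S_iS_j,\qquad A=[a_{ij}]\in\Mat_n(\C).
\]
Given unitaries $U_0=I_n,U_1,\dots,U_m\in\Mat_n(\C)$ with $m\ge1$, put
\[
M_k:=Q(I_n)^{-\frac12}Q(U_k)Q(U_k)^*Q(I_n)^{-\frac12},\qquad 0\le k\le m.
\]
Each of the following statements implies the other two.
\begin{enumerate}[\rm(1)]
\item\label{item1} $\ip{U_i}{U_j}=\delta_{ij}$ for all $0\le i,j\le m$.
\item\label{item2} The family $M_0,M_1,\dots,M_m$ is free, and each $M_k$ with $k\ge1$ has the standard Marchenko-Pastur distribution.
\item\label{item3} $\varphi(M_i)=1$ for $1\le i\le m$, and $\varphi(M_iM_j)=\varphi(M_i)\varphi(M_j)$ for $1\le i\ne j\le m$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=2$ the Pauli matrices give the quadratic forms $S_1S_2+S_2S_1$, $S_1^2-S_2^2$ and $i(S_2S_1-S_1S_2)$. This case is the free squared Shepp theorem \cite[Theorem 1.1]{EHH}.
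\end{remark}

The only earlier proof that we know is the one in \cite{EHH}. It combines a formula for the free cumulants of quadratic forms with Kreweras complementation, in order to transfer the problem to a corner of a free product von Neumann algebra. There it shows that certain unitary conjugates of a subalgebra are free, and applies two theorems of Nica and Speicher on compression by a free projection \cite[Applications 1.11 and 1.13]{NS96}. The converse is a separate computation in the free product.

We instead integrate by parts in the variables $S_1,\dots,S_n$ themselves. The apparent obstacle is the normalization $Q(I_n)^{-1/2}$, which depends on all of them. The point of the proof is that, in the direction of a traceless coefficient matrix, the normalization contributes nothing. What remains (Proposition~\ref{prop:key}) contains the Catalan recursion satisfied by squares of free semicircular elements, and this gives \eqref{item1}$\Rightarrow$\eqref{item2}. The same identity for words of length zero and one gives \eqref{item3}$\Rightarrow$\eqref{item1}.

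\begin{remark}
Integration by parts for semicircular elements is due to Voiculescu \cite{Voi98}, and it is a standard method to identify a joint distribution through the resulting Schwinger-Dyson recursion; see e.g.\ \cite[Section 5.4]{AGZ}. Our factorization \eqref{eq:factor} is a concrete counterpart of the model $pU_kZU_k^*p$ of \cite{EHH}. The polynomial approximation of the normalization is also used there, and the formulas \eqref{eq:mean} and \eqref{eq:cov} were first obtained there. The matrix $[S_iS_j]$ that we work with is R-cyclic in the sense of \cite{NSS}, but no result on such matrices is needed.
\end{remark}

Section~\ref{sec:basics} states the textbook facts that we use, and Section~\ref{sec:proof} contains the proof.

\section{Basics of free probability}\label{sec:basics}

Throughout, $\varphi$ is a faithful normal tracial state on a von Neumann algebra $\A$. Free standard semicircular elements $S_1,\dots,S_n$ satisfy $\varphi(S_iS_j)=\delta_{ij}$ and the \emph{free Wick formula} \cite[Lecture 8]{NS06}: for complex linear combinations $L_1,\dots,L_N$ of $S_1,\dots,S_n$,
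\begin{equation}\label{eq:wick}
\varphi(L_1\cdots L_N)=\sum_{\pi\in\NC_2(N)}\ \prod_{\{i<j\}\in\pi}\varphi(L_iL_j).
\end{equation}
Here $\NC_2(N)$ is the set of noncrossing pairings of $\{1,\dots,N\}$, which is empty for odd $N$. Every nonempty noncrossing pairing contains a pair of neighbours $\{j,j+1\}$. Sorting the pairings by the partner of $1$ gives the \emph{integration by parts formula}
\begin{equation}\label{eq:ibp}
\varphi(L_1\cdots L_N)=\sum_{j\text{ even}}\varphi(L_1L_j)\,\varphi(L_2\cdots L_{j-1})\,\varphi(L_{j+1}\cdots L_N).
\end{equation}

The \emph{standard Marchenko-Pastur distribution} $\MP(1,1)$ is the law of $S_1^2$. The sum $S_1^2+\dots+S_n^2$ has the free Poisson law of rate $n$, whose support is $[(\sqrt n-1)^2,(\sqrt n+1)^2]$; see \cite[Lecture 12]{NS06}. Since $\varphi$ is faithful, this sum is invertible for $n\ge2$, so the operators in Theorem~\ref{thm:main} are well defined.

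A \emph{word} in $X_0,\dots,X_m$ is a product $w=X_{k_1}\cdots X_{k_r}$, $r\ge0$, given together with its sequence of indices; the empty word is the unit. The symbol $\sum_{w=aX_kb}$ denotes the sum over the positions $t$ with $k_t=k$, where $a=X_{k_1}\cdots X_{k_{t-1}}$ and $b=X_{k_{t+1}}\cdots X_{k_r}$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Vector notation}
Let $s$ be the column with entries $S_1,\dots,S_n$, so that $Q(A)=s^*As$ and $M_0=Q(I_n)=s^*s$. Define
\[
v:=sM_0^{-\frac12}\in\A^n,\qquad
W_k:=U_kss^*U_k^*\in\Mat_n(\A),\qquad
Y_A:=v^*As=M_0^{-\frac12}Q(A)\in\A.
\]
Then $v^*v=1$ and
\begin{equation}\label{eq:factor}
M_k=Y_{U_k}Y_{U_k}^*=v^*W_kv.
\end{equation}
Let $E\colon\Mat_n(\A)\to\Mat_n(\C)$ apply $\varphi$ to each entry, and put $\Phi:=\Tr_n\circ E$. By traciality,
\begin{equation}\label{eq:trace}
\Phi(vav^*)=\varphi(av^*v)=\varphi(a),\qquad a\in\A.
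\end{equation}

\subsection{An integration by parts identity}
In this subsection $U_0=I_n,U_1,\dots,U_m$ are \emph{orthonormal} unitaries, and $m=0$ is allowed.

\begin{lemma}\label{lem:scalar}
For every word $z$ in $W_0,\dots,W_m$, the matrix $E(z)$ is a multiple of $I_n$.
\end{lemma}

\begin{proof}
Let $x_{k,i}$ be the $i$th entry of $U_ks$. Unitarity and orthonormality say, respectively, that
\begin{equation}\label{eq:contractions}
\varphi(x_{k,i}x_{k,j}^*)=(U_kU_k^*)_{ij}=\delta_{ij},\qquad
\sum_{i=1}^n\varphi(x_{k,i}^*x_{l,i})=\Tr_n(U_k^*U_l)=n\delta_{kl}.
\end{equation}
For $r\ge1$, the $(i_0,i_r)$ entry of $z=W_{k_1}\cdots W_{k_r}$ is
\[
\sum_{i_1,\dots,i_{r-1}}x_{k_1,i_0}x_{k_1,i_1}^*\;x_{k_2,i_1}x_{k_2,i_2}^*\cdots x_{k_r,i_{r-1}}x_{k_r,i_r}^*.
\]
Hence \eqref{eq:wick} gives $E(z)=\sum_{\pi\in\NC_2(2r)}E_\pi(z)$, where $E_\pi(z)$ collects the terms belonging to $\pi$. For the empty word and the empty pairing we set $E_\pi(z)=I_n$.

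We show by induction on $r$ that each $E_\pi(z)$ is a multiple of $I_n$. Choose a pair of neighbours in $\pi$, say $\{2t-1,2t\}$ or $\{2t,2t+1\}$. Let $\pi'$ be $\pi$ without this pair, and let $z'$ be $z$ without its $t$th factor. In the first case the pair contributes $\delta_{i_{t-1}i_t}$ by \eqref{eq:contractions}, so $E_\pi(z)=E_{\pi'}(z')$. In the second case the index $i_t$ occurs only in this pair, and summing over it gives $E_\pi(z)=n\delta_{k_tk_{t+1}}E_{\pi'}(z')$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $A,B\in\Mat_n(\C)$ with $\tr_n(A)=0$. For every word $w$ in $M_0,\dots,M_m$,
\begin{equation}\label{eq:key}
\varphi(Y_A^*wY_B)=\ip AB\,\varphi(w)+\sum_{k=1}^m\ip A{U_k}\sum_{w=aM_kb}\varphi(a)\,\varphi(Y_{U_k}^*bY_B).
\end{equation}
\end{proposition}

\begin{proof}
Let $z$ be a word in $W_0,\dots,W_m$, and apply \eqref{eq:ibp} to $s^*A^*zBs$. In this product the rows $s^*$ and the columns $s$ alternate, so the initial $s^*$ is paired with a column $s$. The product up to that column has the form $s^*A^*gCs$, where either $g=z$ and $C=B$, or $z=gW_kh$ and $C=U_k$. By Lemma~\ref{lem:scalar} we have $E(g)=\frac1n\Phi(g)I_n$, so this part contributes the factor
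\[
\sum_{i,j=1}^n\varphi(S_iS_j)\,\bigl(A^*E(g)C\bigr)_{ij}=\Tr_n\bigl(A^*E(g)C\bigr)=\ip AC\,\Phi(g).
\]
Since $\ip A{U_0}=0$, the terms with $k=0$ vanish, and we obtain
\begin{equation}\label{eq:poly}
\varphi(s^*A^*zBs)=\ip AB\,\Phi(z)+\sum_{k=1}^m\ip A{U_k}\sum_{z=gW_kh}\Phi(g)\,\varphi(s^*U_k^*hBs).
\end{equation}

No term of \eqref{eq:poly} splits $z$ at a factor $W_0$. By linearity, \eqref{eq:poly} therefore remains true for words containing an additional letter $P$ that stands for a polynomial in $W_0$. By continuity, $P$ may also be a norm limit of such polynomials. One such limit is $P=vv^*=sM_0^{-1}s^*$. Indeed, $sf(M_0)s^*=W_0f(W_0)$ for every polynomial $f$, and $1/x$ is a uniform limit of polynomials on the spectrum of $M_0$.

Given $w=M_{k_1}\cdots M_{k_r}$, we may thus apply \eqref{eq:poly} to
\[
z=PW_{k_1}P\cdots PW_{k_r}P=vwv^*,
\]
with $z=P$ if $r=0$. The splittings $z=gW_kh$ correspond to the splittings $w=aM_kb$, with $g=vav^*$ and $h=vbv^*$. By \eqref{eq:trace}, the result is \eqref{eq:key}.
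\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\leavevmode

\medskip
\noindent
\textbf{Proof of $\eqref{item1}\Rightarrow\eqref{item2}$.}
Take $A=B=U_k$ with $k\ge1$ in \eqref{eq:key}. By traciality, every word $w$ in $M_0,\dots,M_m$ satisfies
\begin{equation}\label{eq:catalan}
\varphi(M_kw)=\varphi(w)+\sum_{w=aM_kb}\varphi(a)\,\varphi(M_kb),\qquad 1\le k\le m.
\end{equation}
Together with the moments of $M_0$, this recursion determines all joint moments. Indeed, a word that is not a power of $M_0$ can be cyclically rotated into the form $M_kw$ with $k\ge1$, and all words on the right of \eqref{eq:catalan} are shorter than $M_kw$.

Now take free standard semicircular elements $T_1,\dots,T_{n+m}$ in some tracial $W^*$-probability space, and put
\[
N_0:=T_1^2+\dots+T_n^2,\qquad N_k:=T_{n+k}^2,\quad 1\le k\le m.
\]
This family also satisfies \eqref{eq:catalan}. To see this, apply \eqref{eq:ibp} to $T_{n+k}wT_{n+k}$, where $w$ is a word in $N_0,\dots,N_m$: the initial $T_{n+k}$ is paired either with the final one or with the first letter of a factor $N_k$ of $w$. Since $N_0$ and $M_0$ have the same law, the self-adjoint families $(M_0,\dots,M_m)$ and $(N_0,\dots,N_m)$ have the same joint moments. The latter family is free and $N_1,\dots,N_m$ have law $\MP(1,1)$, which proves \eqref{item2}.

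\medskip
\noindent
\textbf{Proof of $\eqref{item2}\Rightarrow\eqref{item3}$.}
Free elements are uncorrelated, and $\MP(1,1)$ has mean one.

\medskip
\noindent
\textbf{Proof of $\eqref{item3}\Rightarrow\eqref{item1}$.}
Proposition~\ref{prop:key}, for the family consisting of $I_n$ alone and for the empty word, gives
\begin{equation}\label{eq:empty}
\varphi(Y_A^*Y_B)=\ip AB\qquad\text{whenever }\tr_n(A)=0.
\end{equation}
For $i\ge1$ write $U_i=cI_n+A$ with $c=\tr_n(U_i)$. Then $A$ is traceless, $\ip AA=1-|c|^2$ and $Y_{U_i}=cY_{I_n}+Y_A$, where $Y_{I_n}=M_0^{1/2}$. By \eqref{eq:empty} the cross terms in $\varphi(Y_{U_i}^*Y_{U_i})$ vanish, and
\begin{equation}\label{eq:mean}
\varphi(M_i)=|c|^2\varphi(M_0)+\ip AA=1+(n-1)|\tr_n(U_i)|^2.
\end{equation}
As $\varphi(M_i)=1$ and $n\ge2$, the matrices $U_1,\dots,U_m$ are traceless.

Finally, let $1\le i\ne j\le m$. We now know that the pair $I_n,U_i$ is orthonormal, so we can apply Proposition~\ref{prop:key} to it, with $A=B=U_j$ and $w=M_i$. Using \eqref{eq:empty} once more, we get
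\begin{equation}\label{eq:cov}
\varphi(M_iM_j)=\varphi(Y_{U_j}^*M_iY_{U_j})=\varphi(M_i)+\ip{U_j}{U_i}\,\varphi(Y_{U_i}^*Y_{U_j})=1+|\ip{U_i}{U_j}|^2.
\end{equation}
By \eqref{item3} the left side equals $1$, so $\ip{U_i}{U_j}=0$. \qed

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W.~Anderson, A.~Guionnet and O.~Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{ADNS} O.~Arizmendi, J.~A.~Dom\'inguez-Molina, S.~Nasu and N.~Sakuma, \emph{A multivariate free Lukacs property, free Poisson integrals, and free Dirichlet mean laws}, preprint (2026), arXiv:2612.25941.

\bibitem{EHH} W.~Ejsmont, T.~Hasebe and P.~H\k{e}\'cka-J\k{e}draszczyk, \emph{On Shepp's property in free probability}, preprint (2026), arXiv:2611.33960.

\bibitem{Nica96} A.~Nica, \emph{$R$-transforms of free joint distributions and non-crossing partitions}, J. Funct. Anal. \textbf{135} (1996), 271--296.

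\bibitem{NSS} A.~Nica, D.~Shlyakhtenko and R.~Speicher, \emph{R-cyclic families of matrices in free probability}, J. Funct. Anal. \textbf{188} (2002), 227--271.

\bibitem{NS96} A.~Nica and R.~Speicher, \emph{On the multiplication of free $N$-tuples of noncommutative random variables}, Amer. J. Math. \textbf{118} (1996), 799--837.

\bibitem{NS06} A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of Free Probability}, London Math. Soc. Lecture Note Ser. 335, Cambridge University Press, 2006.

\bibitem{Shepp} L.~Shepp, \emph{Normal functions of normal random variables}, SIAM Rev. \textbf{6} (1964), 459--460.

\bibitem{Sz15} K.~Szpojankowski, \emph{On the Lukacs property for free random variables}, Studia Math. \textbf{228} (2015), 55--72.

\bibitem{Voi98} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, V. Noncommutative Hilbert transforms}, Invent. Math. \textbf{132} (1998), 189--227.

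\end{thebibliography}

\end{document}
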